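# A short construction of multisolitons for the $L^2$-critical Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Gómez, Schmid and Wu on hyperbolic and parabolic multisolitons of the Hartree equation in $\mathbb R^4$. The main new tool is a modified $L^2$ norm that the linearized flow almost conserves. It replaces the localized energy method, and the solution is obtained by a contraction. One argument covers all regimes, improves the convergence rate, and removes the assumption that parabolic solitons have equal scales. For parabolic orbits we use a weaker form of a condition that is implicit in the original proof.

## 1. Introduction

Let $\Phi f=|x|^{-2}*f$ on $\mathbb R^4$, and consider
$$i\partial_tu+\Delta u+\Phi(|u|^2)u=0. \tag{1}$$
The ground state $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=\Phi(Q^2)Q$. Put $Q_\lambda=\lambda^2Q(\lambda\,\cdot)$ and $M=\|Q\|_{L^2}^2$. The associated $m$-body law is
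$$\ddot\alpha_j=F_j(\alpha):=-4M\sum_{k\ne j}\frac{\alpha_{jk}}{|\alpha_{jk}|^4},\qquad \alpha_{jk}=\alpha_j-\alpha_k. \tag{2}$$
An orbit is *hyperbolic* if all $|\alpha_{jk}|\asymp t$, and *parabolic* if all $|\alpha_{jk}|\asymp t^{1/2}$. It is *hyperbolic-parabolic* if it mixes these two rates.

### Known results

Krieger, Martel and Raphaël [KMR] constructed two-solitons for the three-dimensional Hartree equation, and Wu [Wu] extended this to $m$ solitons.

For (1), Gómez, Schmid and Wu [GSW, Theorems 1.6 and 1.7] constructed multisolitons along hyperbolic orbits with arbitrary scales $\lambda_j$, and along parabolic orbits with equal scales. Their $H^1$ error is $o(t^{-1+\delta})$ for every $\delta>0$. They expected the equal-scale assumption to be technical.

Schmid and Wu [SW] treated hyperbolic-parabolic orbits by the same method. They assume equal scales within each cluster and obtain the error $o(t^{-1/2+\delta})$.

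### The theorem

We use the following property of the linearization of (2).

**$(J_\kappa)$** For every $n\ge4$ and every continuous $f=O(t^{-n})$, the equation $\ddot\xi=F'(\alpha)\xi+f$ has a solution $\xi=O(t^{2-n+\kappa})$.

**Theorem 1.** *Let $\alpha$ solve (2) for large $t$, with $|\alpha_{jk}|\gtrsim t^{1/2}$ for $j\neq k$, and suppose $(J_\kappa)$ holds for some $\kappa\in(0,1)$. Let $\lambda_1,\dots,\lambda_m>0$ be arbitrary. Then there are real phases $\gamma_j(t)$ and a solution $u\in C([T,\infty),H^1)$ of (1) such that*
$$\Big\|u(t)-\sum_{j=1}^mQ_{\lambda_j}(x-\alpha_j(t))\,e^{i\gamma_j(t)+\frac i2\dot\alpha_j(t)\cdot x}\Big\|_{H^1}\lesssim t^{-2+\kappa}.$$

**Lemma 2.** *An orbit with $|\alpha_{jk}|\gtrsim t^{1/2}$ satisfies $(J_\kappa)$ for every $\kappa>0$ in each of the following cases.*

- *(a) $t^2F'(\alpha(t))$ converges. This includes every hyperbolic orbit, and every orbit with $\alpha=vt+bt^{1/2}+o(t^{1/2})$.*
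- *(b) $m=2$.*
- *(c) The linearized system for $(\xi,t\dot\xi)$ is Lyapunov regular in the time $\log t$.*

Theorem 1 thus contains the multisoliton results proved in [GSW], with a better rate and unequal scales. It also allows hyperbolic-parabolic orbits. Three points in the printed statements of [GSW] need comment.

1. **Parabolic orbits.** Theorem 1.7 of [GSW] is worded for all parabolic orbits, but its proof uses (a). In Proposition 4.3 there, the linearized force is replaced by $t^{-2}$ times a constant matrix, up to a faster-decaying error. This is not automatic: it fails for the planar spirals $\alpha_1=-\alpha_2=rt^{1/2+i\omega}$ with $r^4(1+4\omega^2)=2M$ and $\omega\neq0$. These are covered by (b). For $m\ge3$, I do not know whether every parabolic orbit satisfies $(J_\kappa)$ for some $\kappa<1$. An orbit that does not is covered neither here nor by the proof in [GSW].

2. **The coupling constant.** The law printed in [GSW] amounts to (2) with $2M$ in place of $4M$. The value consistent with (1) is $4M$, as Section 3 shows. The hyperbolic theorem holds with either constant. Indeed, a hyperbolic orbit of either law has $\alpha=x^0+vt+O(t^{-1})$ and $\dot\alpha=v+O(t^{-2})$. Every such line is the asymptote of an orbit of (2), by a contraction for $\alpha=x^0+vt+\int_t^\infty(s-t)F(\alpha(s))\,ds$. After adjusting the phases, the two sums of solitons differ by $O(t^{-1})$.

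3. **The time interval.** As in the proof in [GSW], the solution is constructed on $[T,\infty)$. Translating the time origin gives $[0,\infty)$.

### What is simpler

The proof in [GSW] uses a graded calculus in five families of parameters, with a separate analysis for each regime. In the parabolic case it computes seven orders explicitly to find cancellations. It then uses nonlinear modulation, a bootstrap with a five-part localized energy and a weighted estimate, and a compactness argument.

We keep the idea from [KMR] of first building a very accurate approximate solution. The machinery above is replaced by three steps.

- We keep the mass of each bubble exactly equal to $M$. The cancellations are then automatic, and two alternating corrections give an error $O(t^{-\infty})$ (Section 3).
- We bound the linearized flow polynomially by one Gronwall inequality for a modified $L^2$ norm (Sections 2 and 4). The $L^2$ norm does not see velocities or scales, so there are no weights to interpolate between solitons. This is why the scales can differ.
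- We solve from $t=\infty$ by a contraction, in the manner of Bourgain and Wang [BW] (Section 5).

### Conventions and standard facts

We regard $L^2$ as a real Hilbert space, with $(f,g)=\operatorname{Re}\int f\bar g$ and norm $\|\cdot\|$. Operators are real-linear, and multiplication by $i$ is skew-adjoint. We write $\langle y\rangle=(1+|y|^2)^{1/2}$.

We quote two facts about $Q$; see [KLR, MXZ]. It is a Schwartz function. It minimizes $\frac12\|\nabla u\|^2-\frac14\int\Phi(|u|^2)|u|^2$ on $\{u\in H^1:\|u\|^2=M\}$, which is the sharp Gagliardo–Nirenberg inequality.

The Hardy, Hardy–Littlewood–Sobolev and Sobolev inequalities give
$$\|\Phi(fg)h\|\lesssim\|f\|_{H^1}\|g\|_{H^1}\|h\|,\qquad \|\Phi(fg)h\|\lesssim\|f\|\,\|g\|_{H^1}\|h\|_{H^1}. \tag{3}$$
Hence $\Phi(fg)h$ is a bounded trilinear map on $H^1$. For Schwartz $f$,
$$|\nabla^l\Phi f(z)|\lesssim\langle z\rangle^{-2-l},\qquad\text{and}\qquad |\nabla^l\Phi f(z)|\lesssim\langle z\rangle^{-3-l}\ \text{ if }\textstyle\int f=0, \tag{4}$$
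with constants controlled by Schwartz seminorms. By Newton's theorem, $\Phi(Q^2)-M|z|^{-2}$ decays rapidly at infinity, together with all its derivatives.

**Proof of Lemma 2.** With $s=\log t$ and $z=(\xi,t\dot\xi)$, the equation becomes
$$z'=D(s)z+g,\qquad D=\begin{pmatrix}0&1\\ t^2F'(\alpha)&1\end{pmatrix},\qquad g=O(e^{-(n-2)s}).$$

(a) Let $D_\infty=\lim D$. Choose $\nu\in(n-2-\kappa,n-2)$ so that $D_\infty+\nu$ has no eigenvalue on the imaginary axis. Then $\partial_s-D_\infty-\nu$ has a bounded inverse on $L^\infty(\mathbb R)$, given by an exponentially decaying kernel. By a Neumann series, so does its perturbation by $(D-D_\infty)1_{s>s_0}$ for large $s_0$. This gives a solution with $e^{\nu s}z$ bounded.

(b) By the virial identity, $|\alpha_{12}|^2$ is a polynomial of degree at most two. If the orbit is not hyperbolic, this polynomial is $c(t-t_0)$. Conservation of angular momentum then shows that $\alpha_{12}$ turns in a plane through an angle $\omega\log(t-t_0)$. In the rotating frame the coefficient matrix converges, and the argument for (a) applies.

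(c) Regularity means that there are exponents $\mu_i$ and a fundamental matrix, with columns $z_i$ and inverse with rows $z_i^*$, such that $|z_i|\lesssim e^{(\mu_i+\delta)s}$ and $|z_i^*|\lesssim e^{(-\mu_i+\delta)s}$ for all $\delta>0$. Take $z=\sum z_i\int^s z_i^*g$. Integrate from $\infty$ if $\mu_i>2-n$, and from a fixed $s_0$ otherwise. ∎

## 2. A conserved $L^2$ form for one soliton

Put $\Lambda=2+y\cdot\nabla$ and
$$\mathcal Lf=(1-\Delta)f-\Phi(Q^2)f-2\Phi(Q\operatorname{Re}f)Q.$$
This is a self-adjoint, relatively compact perturbation of $1-\Delta$. The minimality of $Q$ gives $(\mathcal Lf,f)\ge0$ whenever $(f,Q)=0$. Direct computation gives
$$\mathcal L\nabla Q=\mathcal L(iQ)=0,\quad \mathcal L\Lambda Q=-2Q,\quad \mathcal L(iyQ)=-2i\nabla Q,\quad \mathcal L(i|y|^2Q)=-4i\Lambda Q, \tag{5}$$
$$(\Lambda Q,Q)=0,\qquad(\Lambda Q,|y|^2Q)=-\|yQ\|^2,\qquad(\partial_aQ,y_bQ)=-\tfrac12M\delta_{ab}. \tag{6}$$

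The next lemma is known [KLR, C, GSW]. We include a short proof, a variant of the Perron–Frobenius and ODE arguments in [L].

**Lemma 3.** *The kernel of $\mathcal L$ is spanned by $iQ$ and the $\partial_aQ$. The inverse $\mathcal L^{-1}$ on its orthogonal complement maps Schwartz functions continuously to Schwartz functions.*

*Proof.* On imaginary functions, $\mathcal L$ is a Schrödinger operator with the positive zero mode $Q$. Its kernel there is therefore $\mathbb R\,iQ$. Now let $f$ be real, with $\mathcal Lf=0$ and $f\perp\nabla Q$. We show that $f=0$.

Fix a half-space $H=\{y\cdot e>0\}$, with reflection $y\mapsto y^*$. A real function $g$ that is odd under this reflection is orthogonal to $Q$. Hence
$$0\le\tfrac12(\mathcal Lg,g)=\int_H\big(|\nabla g|^2+(1-\Phi(Q^2))g^2\big)-2\iint_{H\times H}\Big(\frac1{|y-z|^2}-\frac1{|y-z^*|^2}\Big)(Qg)(y)(Qg)(z).$$
The last kernel is positive. If an odd zero mode changed sign in $H$, replacing it by its modulus on $H$ would make the form negative. So $\int_HgQ\ne0$ for every nonzero odd zero mode $g$, and all of them are multiples of $e\cdot\nabla Q$. The odd part of $f$ therefore vanishes for every $e$, and $f$ is radial.

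By (5), $(f,Q)=0$. Choose $c$ so that $v=f-c\Lambda Q$ vanishes at the origin. Then $(v,Q)=0$ and $\mathcal Lv=2cQ$. The smooth radial functions $g=v/Q$ and $\psi=-\Phi(Qv)-c$ satisfy
$$\operatorname{div}(Q^2\nabla g)=2Q^2\psi,\qquad\Delta\psi=4\pi^2Q^2g,\qquad g(0)=0.$$
If $\psi(0)\ne0$, integrating outwards shows that $g$ has the sign of $\psi(0)$ for all $y\ne0$. This contradicts $(v,Q)=0$. Thus $\psi(0)=0$, and uniqueness for the radial Cauchy problem gives $g=\psi=0$. Hence $c=0$ and $f=0$.

The inverse exists by the Fredholm alternative. If $\mathcal Lh=f$ with $f$ Schwartz, then
$$h=(1-\Delta)^{-1}\big(f+\Phi(Q^2)h+2\Phi(Q\operatorname{Re}h)Q\big).$$
By (3) and (4), each use of this identity gains two derivatives and two powers of $\langle y\rangle$. ∎

Let $\rho=\mathcal L^{-1}(|y|^2Q)$. It is real and radial, and $(\rho,Q)=\frac12\|yQ\|^2$ by (5) and (6). Following Weinstein [We], set
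$$\mathcal K=\operatorname{span}_{\mathbb R}\{\Lambda Q,\ \rho,\ \partial_aQ,\ iQ,\ i|y|^2Q,\ iy_aQ\},\qquad\mathcal Y=(i\mathcal K)^\perp.$$
The pairings above and parity show that $\mathcal K\cap\mathcal Y=0$, so $L^2=\mathcal K\oplus\mathcal Y$. Let $P$ be the projection onto $\mathcal Y$ along $\mathcal K$. Since $\mathcal L\mathcal K\subset i\mathcal K$, both summands are invariant under $i\mathcal L$. Thus $P$ commutes with $i\mathcal L$.

If $f\in\mathcal Y\cap H^1$, then $f\perp Q$, so $(\mathcal Lf,f)\ge0$. Equality forces $\mathcal Lf\in\mathbb RQ$, hence $f\in\mathcal K$, hence $f=0$. The form differs from $\|f\|_{H^1}^2$ by a weakly continuous one. Therefore $(\mathcal Lf,f)\gtrsim\|f\|_{H^1}^2$ on $\mathcal Y\cap H^1$.

**Proposition 4.** *There is a compact symmetric operator $B$ on $L^2$, with $\langle y\rangle^2B$ bounded, such that $A=1+B$ satisfies*
$$A\ge0,\qquad\ker A=\mathcal K,\qquad(Af,i\mathcal Lf)=0\quad\text{for all }f\in H^2.$$

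The form $(Af,f)$ is Bogoliubov's quasi-particle number, that is, the sum of the actions of the normal modes. We construct it by the usual resolvent formula for the sign function.

*Proof.* Add to $\mathcal L$ a large multiple of the orthogonal projection onto $i\mathcal K$. The resulting operator $\tilde{\mathcal L}$ is coercive on $H^1$ and equals $\mathcal L$ on $\mathcal Y$. Write $\tilde{\mathcal L}=1-\Delta-V$. By (3) and (4), $\langle y\rangle^2V$ is bounded on $L^2$.

For $\tau\in\mathbb R$, let $G_\tau=(\tilde{\mathcal L}+i\tau)^{-1}$ and $G^0_\tau=(1-\Delta+i\tau)^{-1}$. By Lax–Milgram, $G_\tau$ exists and is uniformly bounded. Also $G_\tau^*=G_{-\tau}$. The identity $G_\tau=G_\tau^0+G_\tau^0VG_\tau$ gives $\|G_\tau\|\lesssim\langle\tau\rangle^{-1}$.

The symbol of $G^0_\tau$ and its first two derivatives are $O(\langle\tau\rangle^{-1})$, so $\|\langle y\rangle^2G_\tau^0\langle y\rangle^{-2}\|\lesssim\langle\tau\rangle^{-1}$. Moreover $\frac1\pi\int_{-r}^rG^0_\tau\,d\tau=\frac2\pi\arctan\frac r{1-\Delta}$ tends strongly to $1$. Hence the strong limit
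$$\Gamma:=\lim_{r\to\infty}\frac1\pi\int_{-r}^rG_\tau\,d\tau=1+\frac1\pi\int_{\mathbb R}G^0_\tau VG_\tau\,d\tau$$
exists and is symmetric, and $\langle y\rangle^2(\Gamma-1)$ is bounded. The operator $\Gamma-1$ is compact because $G^0_\tau\langle y\rangle^{-2}$ is compact.

For $f\ne0$ we have $(G_\tau f,f)=(\tilde{\mathcal L}G_\tau f,G_\tau f)>0$, so $(\Gamma f,f)>0$. For $f\in H^2$,
$$(G_\tau\tilde{\mathcal L}f,if)=(f-\tau G_\tau(if),if)=-\tau\,(G_\tau(if),if).$$
This is odd in $\tau$, so $(\Gamma\tilde{\mathcal L}f,if)=0$.

Set $A=(iP)^*\Gamma(iP)$. Then $A\ge0$, $\ker A=\mathcal K$, and
$$(Af,i\mathcal Lf)=-(\Gamma iPf,\tilde{\mathcal L}Pf)=0.$$
Finally, $1-P$ and its adjoint have finite rank and Schwartz ranges. So $B=A-1$ inherits the required properties from $\Gamma-1$. ∎

## 3. The approximate solution

Functions of $t$ need only be defined for large $t$. Let $f(t)$ be smooth, with values in a finite-dimensional space or in the Schwartz space. We write $f\in\mathcal S_n$ if $t^{n+k}\partial_t^kf$ is bounded in that space for every $k$. For potentials, we write $W\in\mathcal P_n$ if
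$$|\partial_t^k\nabla_y^lW|\le Ct^{-n-k}\langle y\rangle^C\quad\text{for all }k,l,\qquad C=C(k,l).$$
The index $\infty$ denotes the intersection over all $n$. For Schwartz-valued functions, $\mathcal P_n\mathcal S_{n'}\subset\mathcal S_{n+n'}$ and $\Phi\mathcal S_n\subset\mathcal P_n$.

A *state* consists of centres $X_j(t)$, lengths $L_j(t)$ and profiles $w_j(t,y)$ with
$$X_j-\alpha_j\in\mathcal S_1,\qquad L_j-\lambda_j^{-1}\in\mathcal S_1,\qquad w_j-Q\in\mathcal S_2,\qquad\|w_j(t)\|^2=M.$$

Since $\ddot\alpha=O(t^{-3/2})$, we have $\alpha_j=v_jt+O(t^{1/2})$ for some $v_j$. In particular $|\alpha_{jk}|\asymp t$ when $v_j\ne v_k$. Differentiating (2) gives $\alpha_j-v_jt\in\mathcal S_{-1/2}$ by induction. Every state therefore satisfies
$$|X_{jk}|\gtrsim t^{1/2},\qquad|\partial_t^lX_{jk}|\lesssim t^{-l}|X_{jk}|,\qquad F^{(l)}(X)\in\mathcal S_{(3+l)/2}. \tag{7}$$

### Moving frames

The potential of the other bubbles at the point $X_j+L_jy$ is
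$$U_j(y)=\sum_{k\ne j}L_k^{-2}\,\Phi(|w_k|^2)\Big(\frac{X_{jk}+L_jy}{L_k}\Big).$$
Choose $\theta_j$ with $\dot\theta_j=\frac14|\dot X_j|^2+L_j^{-2}+U_j(0)$. Define the classical accelerated lens transform, which is unitary on $L^2$:
$$(\mathcal G_jf)(x)=L_j^{-2}e^{i\Theta_j}f(y),\qquad y=\frac{x-X_j}{L_j},\qquad\Theta_j=\theta_j+\tfrac12L_j\dot X_j\cdot y+\tfrac14L_j\dot L_j|y|^2.$$
Put $R_j=\mathcal G_jw_j$. In the variables $(t,x)$ we have
$$\partial_t\Theta_j+|\nabla\Theta_j|^2=\dot\theta_j-\tfrac14|\dot X_j|^2+\tfrac12L_j\ddot X_j\cdot y+\tfrac14L_j\ddot L_j|y|^2.$$
Also, $\partial_t+2\nabla\Theta_j\cdot\nabla+\Delta\Theta_j$ annihilates $L_j^{-2}f(y)$ when $f$ is independent of $t$. Hence, for any $f(t,y)$,
$$\Big(i\partial_t+\Delta+\sum_k\Phi(|R_k|^2)\Big)\mathcal G_jf=L_j^{-2}\mathcal G_j\Big(iL_j^2\partial_t+\Delta-1+\Phi(|w_j|^2)+W_j\Big)f, \tag{8}$$
where
$$\begin{aligned}W_j&=T_j-\tfrac12L_j^3\big(\ddot X_j-F_j(X)\big)\cdot y-\tfrac14L_j^3\ddot L_j|y|^2,\\ T_j&=L_j^2\big(U_j-U_j(0)\big)-\tfrac12L_j^3F_j(X)\cdot y.\end{aligned} \tag{9}$$
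The *residual* of the state is
$$E_j=\big(iL_j^2\partial_t+\Delta-1+\Phi(|w_j|^2)+W_j\big)w_j.$$
The potentials are real and the mass is fixed, so
$$(E_j,iw_j)=\tfrac12L_j^2\,\partial_t\|w_j\|^2=0. \tag{10}$$

**Lemma 5.** *For every state, $T_j\in\mathcal P_2$ and $\Delta T_j\in\mathcal P_\infty$. If all $w_k=Q$, then $\nabla T_j(0)\in\mathcal S_\infty$.*

*If two states differ by $\mathcal S_n$, their potentials $T_j$ differ by $\mathcal P_{n+2}$. If they also have the same profiles, their vectors $\nabla T_j(0)$ differ by $\mathcal S_{n+4}$.*

*Proof.* Put $z_k=X_{jk}/L_k$, $\sigma_k=L_j/L_k$ and $\psi_k=\Phi(|w_k|^2)-M|z|^{-2}$. Taylor's formula and the definition of $F$ give
$$T_j=\sum_{k\ne j}\Big[\sigma_k^3\,y\cdot\nabla\psi_k(z_k)+\sigma_k^4\int_0^1(1-s)\,\nabla^2\Phi(|w_k|^2)(z_k+s\sigma_ky)[y,y]\,ds\Big].$$
The density $|w_k|^2-Q^2\in\mathcal S_2$ has integral zero. By (4) and Newton's theorem, $\nabla\psi_k$ is $O(t^{-2}|z|^{-4})$ plus a rapidly decaying function. Only the latter is present if $w_k=Q$. Also $\nabla^2\Phi(|w_k|^2)=O(\langle z\rangle^{-4})$.

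Now use (7) and
$$\langle z_k+s\sigma_ky\rangle^{-1}\lesssim\langle y\rangle/|X_{jk}|. \tag{11}$$
They show that the first term in the bracket is in $\mathcal P_4$ and the second is in $\mathcal P_2$. The same holds for their partial derivatives in $X$ and $L$. This proves the assertions about changes of $X$ and $L$.

A change of $w_k$ by $\mathcal S_n$ changes $|w_k|^2$ by an element of $\mathcal S_n$ with integral zero. By (4), both terms then change by $\mathcal P_{n+2}$. Finally, $\Delta T_j=-4\pi^2\sum_{k\ne j}\sigma_k^4|w_k|^2(z_k+\sigma_ky)$ lies in $\mathcal P_\infty$ by (11). ∎

Since $\ddot X-F(X)$ and $\ddot L$ lie in $\mathcal S_3$, it follows that $W_j\in\mathcal P_2$.

Write $\Pi f=\big((f,\nabla Q),(f,\Lambda Q)\big)\in\mathbb R^4\times\mathbb R$. The spherical means of a function differ from its value at the centre by an integral of its Laplacian. Apply this to $T_j$ and $\nabla T_j$, and use (6) and $Q\nabla Q=\frac12\nabla Q^2$. Modulo $\mathcal S_\infty$, we obtain
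$$\Pi(W_jQ)=\Big(\tfrac14ML_j^3\big(\ddot X_j-F_j(X)\big)-\tfrac12M\nabla T_j(0),\ \ \tfrac14\|yQ\|^2L_j^3\ddot L_j\Big). \tag{12}$$

**Proposition 6.** *There is a state with $E_j\in\mathcal S_\infty$, with $X_j-\alpha_j$ and $L_j-\lambda_j^{-1}$ in $\mathcal S_{2-\kappa}$, and with $w_j$ supported in $\{|y|\le t^{1/4}\}$.*

*Proof.* We use two corrections, each applied to all $j$ at once. A tilde denotes the corrected quantity.

**Correction A (profiles).** *If $n\ge2$, $E\in\mathcal S_n$ and $\Pi E\in\mathcal S_{n+1}$, then a change of $w$ by $\mathcal S_n$ gives $\tilde E\in\mathcal S_{n+1}$.*

By (10), $(E_j,iQ)\in\mathcal S_{n+2}$. Let $E_j^\circ$ be the orthogonal projection of $E_j$ onto $\{\nabla Q,\Lambda Q,iQ\}^\perp$. Then $E_j-E_j^\circ\in\mathcal S_{n+1}$.

Put $h_j=\mathcal L^{-1}E_j^\circ\in\mathcal S_n$. By (5), $(h_j,Q)=-\frac12(E_j^\circ,\Lambda Q)=0$, so $\|w_j+h_j\|^2-M\in\mathcal S_{n+2}$. Hence
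$$\tilde w_j=\sqrt M\,\frac{w_j+h_j}{\|w_j+h_j\|}$$
differs from $w_j+h_j$ by $\mathcal S_{n+2}$. Using $w_j-Q\in\mathcal S_2$, $W_j\in\mathcal P_2$ and Lemma 5, we get
$$\tilde E_j=(E_j-E_j^\circ)+iL_j^2\partial_th_j\quad\text{modulo }\mathcal S_{n+2}. \tag{13}$$
This lies in $\mathcal S_{n+1}$.

**Correction B (centres and lengths).** *If $n\ge4$, $E\in\mathcal S_n$ and $\nu=n-\kappa$, then a change of $(X,L)$ by $\mathcal S_{\nu-2}$ gives $\tilde E\in\mathcal S_\nu$ and $\Pi\tilde E\in\mathcal S_{\nu+1}$.*

Solve
$$\tfrac14\lambda_j^{-3}\Big(M\big(\ddot\xi-F'(\alpha)\xi\big)_j,\ \|yQ\|^2\ddot\ell_j\Big)=-\Pi E_j.$$
Use $(J_\kappa)$ for $\xi$, and integrate twice from infinity for $\ell$. The equations control all derivatives, so $\xi,\ell\in\mathcal S_{\nu-2}\subset\mathcal S_1$. Put $\tilde X=X+\xi$ and $\tilde L=L+\ell$.

Modulo $\mathcal S_{\nu+1}$, the terms of (12) change as follows:

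- $L_j^3(\ddot X_j-F_j(X))$ changes by $\lambda_j^{-3}(\ddot\xi-F'(\alpha)\xi)_j$, by (7) and the definition of a state;
- $L_j^3\ddot L_j$ changes by $\lambda_j^{-3}\ddot\ell_j$;
- $\nabla T_j(0)$ does not change, by Lemma 5.

Thus $\Pi((\tilde W_j-W_j)Q)=-\Pi E_j$ modulo $\mathcal S_{\nu+1}$. Also $\tilde W_j-W_j\in\mathcal P_\nu$ by Lemma 5. Since $\partial_tw_j\in\mathcal S_3$,
$$\tilde E_j=E_j+(\tilde W_j-W_j)Q\quad\text{modulo }\mathcal S_{\nu+1}.$$
This proves the claim.

**Iteration.** Start from $X=\alpha$, $L_j=\lambda_j^{-1}$, $w_j=Q$. Then $E_j=T_jQ\in\mathcal S_2$ is real, and $\Pi E_j\in\mathcal S_\infty$ by (12). Apply A. Here $h_j$ is real and $E_j-E_j^\circ\in\mathcal S_\infty$. By (13), the new residual is in $\mathcal S_3$ and its real part is in $\mathcal S_4$. Since $\Pi$ sees only the real part, A applies again and gives $E\in\mathcal S_4$.

Now alternate B and A. Each round raises the order of the residual from $n$ to $n+1-\kappa$ and changes the state by $\mathcal S_{n-2-\kappa}$. Sum the corrections as in Borel's lemma: multiply the $k$-th one by a smooth cutoff $\chi(t/t_k)$ to $t\geq t_k$, with $t_k\to\infty$ fast enough.

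Finally, cut $w_j$ off smoothly to $|y|\le t^{1/4}$ and renormalize its mass. This changes it by $\mathcal S_\infty$. For every $n$, the resulting state differs by $\mathcal S_n$ from all sufficiently late iterates. By Lemma 5 the same is true of its residual, so $E\in\mathcal S_\infty$. ∎

## 4. The linearized flow grows polynomially

Fix this state and put $R=\sum R_j$. Both $R$ and $\partial_tR$ are bounded in every $H^k$. The $R_j$ are supported in balls of radius $O(t^{1/4})$ at mutual distances $\gtrsim t^{1/2}$. Hence $|R|^2=\sum|R_j|^2$, and (8) gives
$$\Psi_j:=\big(i\partial_t+\Delta+\Phi(|R|^2)\big)R_j=O(t^{-\infty})\quad\text{in }H^1. \tag{14}$$
The linearization of (1) at $R$ is $i\partial_t\varepsilon=\mathcal H\varepsilon$, where $\mathcal H$ is the symmetric operator
$$\mathcal H\varepsilon=-\Delta\varepsilon-\Phi(|R|^2)\varepsilon-2\Phi(\operatorname{Re}\bar R\varepsilon)R.$$
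The operator $\mathcal H+\Delta$ is bounded on $H^1$ and on each $H^k\cap\langle x\rangle^{-k}L^2$, continuously in $t$. So the propagator $\mathcal U(t,s)$ exists on $H^1$ and preserves the Schwartz space.

**Proposition 7.** *There are $p,T>0$ such that $\|\mathcal U(t,s)\|_{H^1\to H^1}\lesssim s^p$ for $T\le t\le s$.*

*Proof.* By density it suffices to consider a Schwartz solution $\varepsilon$. Remove its phase components by setting
$$\varphi_j=\frac{(\varepsilon,iR_j)}M,\qquad\eta=\varepsilon-\sum_j\varphi_j\,iR_j,\qquad\eta_j=\mathcal G_j^{-1}\eta.$$
Thus $\eta_j$ is the whole of $\eta$, seen in the $j$-th frame. Define
$$a_j=\big((\eta_j,yQ),(\eta_j,|y|^2Q)\big),\qquad b_j=\big((\eta_j,i\nabla Q),(\eta_j,i\Lambda Q)\big),\qquad d_j=(\varepsilon,R_j),$$
$$N^2=\|\eta\|^2+\sum_j\big(t^{-2}\varphi_j^2+t^2|b_j|^2+t^4d_j^2\big),\qquad\mathcal F=N^2+\sum_j\big((B\eta_j,\eta_j)+|a_j|^2\big).$$
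We will show that $\mathcal F\asymp N^2$ and $|\dot{\mathcal F}|\lesssim N^2/t$. Since $(\eta_j,w_j)=d_j$ and $(\eta_j,iw_j)=0$, we have
$$|(\eta_j,Q)|+|(\eta_j,iQ)|\lesssim t^{-2}N. \tag{15}$$

**Step 1: $\mathcal F\asymp N^2$.** The upper bound is clear. Define a compact symmetric operator $\tilde B$ by
$$(\tilde Bf,f)=(Bf,f)+\sum_Z(f,Z)^2,\qquad Z\in\{Q,\ iQ,\ y_aQ,\ |y|^2Q,\ i\partial_aQ,\ i\Lambda Q\}.$$
By (6) and $(\rho,Q)\ne0$, no nonzero element of $\mathcal K$ is orthogonal to all these $Z$. So $1+\tilde B$ is positive definite. By compactness, $1+\tilde B\ge c$ for some $c\in(0,1)$.

Let $\chi$ be the indicator of $\{|y|\le t^{1/4}\}$. Compactness gives $\|\tilde B-\chi\tilde B\chi\|\to0$. Disjointness of the balls gives $\sum_j\|\chi\eta_j\|^2\le\|\eta\|^2$. Therefore
$$\sum_j(\tilde B\eta_j,\eta_j)\ge-(1-c+o(1))\|\eta\|^2.$$
By (15), $\mathcal F=N^2+\sum_j(\tilde B\eta_j,\eta_j)+O(t^{-2}N^2)$. Hence $\mathcal F\gtrsim N^2$ for large $t$.

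**Step 2: the equation in each frame.** By (14), $(i\partial_t-\mathcal H)(iR_j)=i\Psi_j$. It follows that $\dot d_j=-(\varepsilon,i\Psi_j)$ and
$$i\partial_t\eta=\mathcal H\eta+\sum_k\dot\varphi_kR_k+O_{L^2}(t^{-\infty}N). \tag{16}$$
Pair (16) with $R_j$ and use $(\eta,iR_j)=0$. This gives $M\dot\varphi_j=(\eta,i\partial_tR_j-\mathcal HR_j)+O(t^{-\infty}N)$. Thus
$$|\dot\varphi_j|\lesssim N,\qquad|\dot d_j|\lesssim t^{-3}N. \tag{17}$$

We claim that, for a fixed $q$ and real numbers $s_j(t)=O(N)$,
$$iL_j^2\partial_t\eta_j=\mathcal L\eta_j+s_jQ+r_j,\qquad\|\langle y\rangle^{-2}r_j\|\lesssim\frac Nt,\qquad\|\langle y\rangle^{-q}r_j\|\lesssim\frac N{t^2}. \tag{18}$$
To see this, put $V_j=\sum_{k\ne j}\Phi(\operatorname{Re}\bar R_k\eta)$ and $s_j=L_j^2(\dot\varphi_j-2V_j(X_j))$. Transform (16) by (8). The remainder $r_j$ consists of four kinds of terms.

- The error in (16), and the errors from replacing $w_j$ by $Q$. By (3), these are $O(t^{-2}N)$ in $L^2$.
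- The term $-W_j\eta_j$. The second bound follows from $W_j\in\mathcal P_2$. For the first, (11) gives $U_j\lesssim\langle y\rangle^2/t$, so $|W_j|\lesssim\langle y\rangle^2/t$ by (9).
- The terms $L_j^2\mathcal G_j^{-1}\big[(\dot\varphi_k-2\Phi(\operatorname{Re}\bar R\eta))R_k\big]$ with $k\ne j$. They are $O(N)$ in $L^2$ and are supported where $|y|\gtrsim t^{1/2}$.
- The term $-2L_j^2\big(V_j(X_j+L_jy)-V_j(X_j)\big)w_j$. The density $\operatorname{Re}\bar R_k\eta$ has integral $d_k$, and its first absolute moment about $X_k$ is $O(\|\eta\|)$. Expanding the kernel about $X_k$ gives, on the $j$-th ball,
$$|\nabla V_j|\lesssim\sum_{k\ne j}\big(t^{-3/2}|d_k|+t^{-2}\|\eta\|\big)\lesssim t^{-2}N.$$
So this term is $O(t^{-2}N)$ in $L^2$.

This proves (18).

**Step 3: $|\dot{\mathcal F}|\lesssim N^2/t$.** Each $Z\in\{y_aQ,|y|^2Q,i\partial_aQ,i\Lambda Q\}$ is orthogonal to $iQ$. Hence (18) gives
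$$L_j^2\,\partial_t(\eta_j,Z)=(\eta_j,\mathcal L(iZ))+O(t^{-2}N).$$
By (5) and (15),
$$|\dot b_j|\lesssim t^{-2}N,\qquad|\dot a_j|\lesssim|b_j|+t^{-2}N\lesssim N/t.$$
Together with (17), this handles every term of $\mathcal F$ except $\|\eta\|^2+\sum_j(B\eta_j,\eta_j)$.

By (16) and $(\eta,iR_k)=0$,
$$\partial_t\|\eta\|^2=-4\sum_{j,k}\big(\Phi(\operatorname{Re}\bar R_k\eta)R_j,i\eta\big)+O(t^{-\infty}N^2).$$
The terms with $j\ne k$ are $O(N^2/t)$, because the supports are $\gtrsim t^{1/2}$ apart. In the terms with $j=k$, change frame and replace $w_j$ by $Q$. This gives
$$\partial_t\|\eta\|^2=-2\sum_jL_j^{-2}(\eta_j,i\mathcal L\eta_j)+O(N^2/t).$$
On the other hand, (18) gives
$$\partial_t(B\eta_j,\eta_j)=-2L_j^{-2}\big(B\eta_j,\ i\mathcal L\eta_j+s_j\,iQ+ir_j\big).$$
Since $iQ\in\ker A$, we have $(B\eta_j,iQ)=-(\eta_j,iQ)=O(t^{-2}N)$. Since $\langle y\rangle^2B$ is bounded, $(B\eta_j,ir_j)=O(N^2/t)$. Adding, and using Proposition 4,
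$$\partial_t\Big(\|\eta\|^2+\sum_j(B\eta_j,\eta_j)\Big)=-2\sum_jL_j^{-2}(A\eta_j,i\mathcal L\eta_j)+O(N^2/t)=O(N^2/t).$$

**Step 4: conclusion.** Gronwall's inequality gives $N(t)\lesssim(s/t)^CN(s)$ for $T\le t\le s$. Since $t^{-1}\|\varepsilon\|\lesssim N\lesssim t^2\|\varepsilon\|$, we get $\|\varepsilon(t)\|\lesssim s^{C+3}\|\varepsilon(s)\|$. Finally, (3) gives
$$(\mathcal H\varepsilon,\varepsilon)=\|\nabla\varepsilon\|^2+O(\|\varepsilon\|^2),\qquad\partial_t(\mathcal H\varepsilon,\varepsilon)=((\partial_t\mathcal H)\varepsilon,\varepsilon)=O(\|\varepsilon\|^2).$$
Integrating over $[t,s]$ proves the proposition with $p=C+4$. ∎

## 5. Proof of Theorem 1

Let $\Psi=\sum\Psi_j$ and
$$\mathcal N(\varepsilon)=\Phi(|\varepsilon|^2)(R+\varepsilon)+2\Phi(\operatorname{Re}\bar R\varepsilon)\varepsilon.$$
Then $u=R+\varepsilon$ solves (1) if $i\partial_t\varepsilon=\mathcal H\varepsilon-\Psi-\mathcal N(\varepsilon)$. It therefore suffices to solve
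$$\varepsilon(t)=-\int_t^\infty\mathcal U(t,s)\big[i\Psi(s)+i\mathcal N(\varepsilon(s))\big]\,ds.$$

Consider the functions $\varepsilon\in C([T,\infty),H^1)$ in the unit ball of the norm $\sup_{t\ge T}t^{p+2}\|\varepsilon(t)\|_{H^1}$. By (3), (14) and Proposition 7, the right-hand side has $H^1$ norm
$$\lesssim\int_t^\infty s^p\,s^{-2p-4}\,ds\lesssim t^{-p-3}.$$
The same estimate shows that its Lipschitz constant on this ball is $O(1/T)$. For large $T$ it is a contraction of the ball. Its fixed point gives a solution with $\|u-R\|_{H^1}\le t^{-p-2}$.

Put $\gamma_j=\theta_j-\frac12\dot\alpha_j\cdot X_j$. By Proposition 6, the differences $X_j-\alpha_j$, $L_j-\lambda_j^{-1}$ and $w_j-Q$ all lie in $\mathcal S_{2-\kappa}$. The definition of $\mathcal G_j$ then gives
$$\big\|R_j-Q_{\lambda_j}(x-\alpha_j)e^{i\gamma_j+\frac i2\dot\alpha_j\cdot x}\big\|_{H^1}\lesssim t^{-2+\kappa}.$$
Summing over $j$ completes the proof. ∎
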